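\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\FZ}{\mathbb{Z}}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zl}{\mathbb{Z}_{(\ell)}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\wB}{\widetilde{B}}
\DeclareMathOperator*{\res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Rademacher congruence in higher dimension]{A short proof of the Rademacher congruence for generalized Dedekind sums in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


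\begin{abstract}
We give a short proof of the theorem of Chae, Jun and Lee on the denominators and the reduction modulo $q$ of generalized Dedekind sums. It covers every dimension and index, and it yields their explicit constant. The sums are coefficients of a finite sum of products of cotangents, to which we apply the residue theorem. An induction on $q$ then gives integrality at the primes not dividing $q$. At the other primes the congruence is read off from one residue in one variable. No cone decomposition or iterated residue is needed. We also shorten the deduction of equidistribution from the congruence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Dedekind sums and Rademacher's congruence}
For coprime integers $p$ and $q>0$, let $s(p,q)$ be the classical Dedekind sum. The Rademacher function, which governs the transformation of $\log\eta$, differs from $s(p,q)$ by an elementary term and has bounded denominator (see \cite{RG}). In arithmetic terms, $12q\,s(p,q)$ is an integer and
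\begin{equation}\label{classical}
12q\,s(p,q)\equiv p+p^{-1}\pmod q .
\end{equation}
This congruence ties the fractional part of $12s(p,q)$ to Kloosterman sums.

\subsection{Higher degree and higher dimension}
Apostol and Carlitz replaced the sawtooth function in $s(p,q)$ by the periodic Bernoulli functions $\wB_r$, and Zagier \cite{Zagier} studied sums with more than two factors. The following sums contain both families.

\begin{defn}[\cite{CJL}]\label{definition-s}
For $\br\in\FZ_{>0}^n$, $q\ge1$ and integers $p_1,\ldots,p_{n-1}$ prime to $q$, put
$$
s_\br(q;p_1,\ldots,p_{n-1})=\sum_{h_1,\ldots,h_{n-1}\bmod q}
\wB_{r_n}\Big(\frac{\sum_{i<n}p_ih_i}{q}\Big)\prod_{i<n}\wB_{r_i}\Big(\frac{h_i}{q}\Big).
$$
\end{defn}

Jun and Lee \cite{JL} extended \eqref{classical} to these sums for $n=2$, and Chae, Jun and Lee \cite{CJL} did so for all $n$. The proof in \cite{CJL} subdivides a lattice cone into nonsingular cones and applies Pommersheim's cocycle property of Todd series \cite{Pom}. It then tracks the cancellation of poles among inner and outer cones, computes iterated residues over $\FZ/q\FZ$, and passes from Todd coefficients to Dedekind sums by induction on $n$. For $n=2$ the same method gives an exact formula in terms of continued fractions \cite{LJC}. We know of no other proof in general dimension.

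\subsection{Reciprocity laws}
There is an older approach through cotangent sums. Zagier \cite{Zagier} proved a reciprocity law for $\br=(1,\ldots,1)$ and bounded the denominators of his sums. Beck \cite{Beck} proved a law for shifted cotangents and their derivatives by the residue theorem. Bayad and Raouj \cite{BR} found universal denominators for sums of products of cotangent derivatives. A recent account of such laws is \cite{Isaacson}.

The obstacle on this route is the exact constant of \cite{CJL}. The cotangent derivatives that occur are divided by $(r_i-1)!$. The integrality of cyclotomic numbers therefore leaves these factorials in the denominator, even at primes not dividing $q$. It is not evident that the constant absorbs them, because the numerator of $B_m$ may cancel against $m!$.

\subsection{Main result}
As in \cite[Def.~4.3]{CJL}, let
\begin{equation}\label{definition-d}
d_{N,n}=\operatorname{lcm}\Big\{\text{denominator of }\prod_{i=1}^n\frac{B_{m_i}}{m_i!}\;:\;
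m_i\ge0,\ \sum_{i=1}^n m_i=N\Big\}.
\end{equation}
We prove the main theorem of \cite{CJL} (Thm.~1.2 there) in its explicit form (Thm.~5.4 there).

\begin{thm}[Chae--Jun--Lee]\label{main}
Let $\br\in\FZ_{>0}^n$, $N=r_1+\cdots+r_n$ and $d=d_{N,n}$. Let $p_1,\ldots,p_{n-1}$ be integers prime to $q\ge1$, and put $p_n=-1$. Then
$$
\sigma:=\frac{d\,q^{N-n+1}}{r_1!\cdots r_n!}\,s_\br(q;p_1,\ldots,p_{n-1})
$$
is an integer, and it is congruent modulo $q$ to
\begin{equation}\label{definition-f}
f_\br(p_1,\ldots,p_{n-1}):=-d\sum_{\bm}\prod_{i=1}^n\frac{B_{m_i}}{m_i!}\binom{m_i-1}{r_i-1}p_i^{m_i-r_i}.
\end{equation}
Here $\bm$ runs through the $n$-tuples of even integers $m_i\ge0$ with sum $N$ for which some $m_i$ is $0$.
\end{thm}

We apply the reciprocity law to the generating function of all the sums at once, and we work at one prime $\ell$ at a time. The law expresses the function of modulus $q$ through those of moduli $|p_j|$. Suppose $\ell\nmid q$. A nonzero class modulo $q$ has two representatives between $-q$ and $q$, and $\ell$ cannot divide both. So the new moduli can be chosen smaller than $q$ and again prime to $\ell$, and integrality at $\ell$ follows by induction. If $\ell\mid q$, the new moduli are automatically prime to $\ell$. The first case then shows that, modulo $q$, only a residue at the origin survives, and this residue gives \eqref{definition-f}.

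The two lemmas of \S\ref{section:cotangent} are essentially known (see \cite[\S2 and Thm.~2]{Beck}), and we include their proofs. Reading denominators off a reciprocity law is a classical idea \cite{RG,Zagier}. A Euclidean recursion of the same kind is used by Xin \cite{Xin} to compute constant terms. What we add is the descent through moduli prime to $\ell$, which produces the constant $d_{N,n}$, and the deduction of the congruence from it.

In \S\ref{section:cotangent} we introduce the generating function and its reciprocity law. Integrality away from $q$ is proved in \S\ref{section:integrality}, and Thm.~\ref{main} in \S\ref{section:reduction}. These sections rely only on the residue theorem and Gauss's lemma. In \S\ref{section:equidistribution} we deduce the equidistribution theorem of \cite{CJL} from Weil's bound, and \S\ref{section:examples} contains two examples.

\section*{Notations}
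\begin{itemize}
\item $\omega=2\pi\sqrt{-1}$ and $\be(t)=e^{\omega t}$.
\item $|\br|=\sum r_i$, \ $\br!=\prod r_i!$, \ $\bx^\br=\prod x_i^{r_i}$ and $\bone=(1,\ldots,1)$.
\item $\binom ak=a(a-1)\cdots(a-k+1)/k!$, so that $\binom{-1}{k}=(-1)^k$.
\item $ze^{tz}/(e^z-1)=\sum_{r\ge0}B_r(t)z^r/r!$ and $B_r=B_r(0)$.
\item $\wB_r$ has period $1$ and equals $B_r(t)$ on $[0,1)$, except that $\wB_1(0)=0$.
\item $b_m=B_m/m!$ for even $m$, and $b_m=0$ for odd $m$.
\item $\Zl$ is the ring of rational numbers with denominator prime to $\ell$.
\end{itemize}

\section{Cotangent series}\label{section:cotangent}

\subsection{Definition}
The function
\begin{equation}\label{definition-c}
c(x)=\frac12\coth\frac x2=\frac1{e^x-1}+\frac12=\sum_{m\ge0}b_mx^{m-1}
\end{equation}
has period $\omega$. Its poles are the points of $\omega\FZ$, and they are simple with residue $1$. It tends to $\pm\frac12$ as $\operatorname{Re}x\to\pm\infty$.

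\begin{defn}
For $q\ge1$ and an arbitrary $\bp\in\FZ^n$, put
$$
F_{q,\bp}(\bx)=\sum_{k=0}^{q-1}\prod_{i=1}^n c\Big(x_i+\frac{kp_i\omega}{q}\Big).
$$
The term $k=0$ is $P(\bx)=c(x_1)\cdots c(x_n)$, and we write $F^*_{q,\bp}=F_{q,\bp}-P$.
\end{defn}

No coprimality is assumed here, and $F_{q,\bp}$ depends only on $\bp$ modulo $q$. Since $x_1\cdots x_nF_{q,\bp}$ is holomorphic at $0$, the function $F_{q,\bp}$ has a Laurent expansion there.

\subsection{Dedekind sums as coefficients}

\begin{lem}\label{coefficients}
The Laurent coefficients of $F_{q,\bp}$ are rational. In the situation of Thm.~\ref{main}, the coefficient of $\bx^{\br-\bone}$ in $dF_{q,\bp}$ is $\sigma$.
\end{lem}

\begin{proof}
For $a\in\FZ$, summing a geometric progression gives
$$
c\Big(x+\frac{a\omega}q\Big)=\frac12+\sum_{h=0}^{q-1}\be\Big(\frac{ah}q\Big)\frac{e^{hx}}{e^{qx}-1}
=\sum_{h=0}^{q-1}\be\Big(\frac{ah}q\Big)\sum_{r\ge0}\wB_r\Big(\frac hq\Big)\frac{(qx)^{r-1}}{r!},
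$$
where the constant $\frac12$ has changed $B_1(0)$ into $\wB_1(0)$. Take $(x,a)=(x_i,kp_i)$, multiply over $i$ and sum over $k$. We obtain
$$
F_{q,\bp}(\bx)=\sum_{\br\in\FZ_{\ge0}^n}\frac{q^{|\br|-n+1}}{\br!}\,\bx^{\br-\bone}
\sum_{\bh}\prod_{i=1}^n\wB_{r_i}\Big(\frac{h_i}q\Big),
$$
where $\bh\in(\FZ/q\FZ)^n$ is subject to $\sum p_ih_i=0$. For $p_n=-1$ the inner sum is that of Def.~\ref{definition-s}.
\end{proof}

\subsection{Reciprocity}
Given $q$ and $\bp$, let $J=\{j:p_j\ne0\}$. For $j\in J$, let $\bp^{(j)}$ be $\bp$ with its $j$-th entry replaced by $q$. Define an invertible linear substitution $\bx\mapsto\bx^{(j)}$ by
$$
x^{(j)}_j=-\frac q{p_j}x_j,\qquad x^{(j)}_i=x_i-\frac{p_i}{p_j}x_j\quad(i\ne j).
$$

\begin{lem}\label{reciprocity}
There is an $\varepsilon\in\{0,1,-1\}$ such that, as meromorphic functions,
\begin{equation}\label{eq-reciprocity}
\frac1qF_{q,\bp}(\bx)+\sum_{j\in J}\frac1{p_j}F_{|p_j|,\bp^{(j)}}(\bx^{(j)})
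=E(\bx):=\frac{\varepsilon}{2^{|J|}}\prod_{i\notin J}c(x_i).
\end{equation}
\end{lem}

\begin{proof}
By analytic continuation, we may assume that the $x_i$ are real and nonzero and that the numbers $x_j/p_j$ $(j\in J)$ are distinct. The function
$$
\Psi(t)=c(qt)\prod_{i=1}^nc(x_i+p_it)
$$
has period $\omega$. Modulo $\omega$, the poles of its factors are
$$
\frac{k\omega}q\quad(0\le k<q)\qquad\text{and}\qquad
-\frac{x_j}{p_j}+\frac{k\omega}{|p_j|}\quad(j\in J,\ 0\le k<|p_j|).
$$
Poles of different factors have different real parts. So the residues of $\Psi$ at these points are the $k$-th terms of $\frac1qF_{q,\bp}(\bx)$ and of $\frac1{p_j}F_{|p_j|,\bp^{(j)}}(\bx^{(j)})$, respectively.

Integrate $\Psi$ around a long rectangle of height $2\pi$ that avoids the poles. The horizontal sides cancel, so the residues add up to $\Psi(+\infty)-\Psi(-\infty)$. Each of the $|J|+1$ factors that depend on $t$ tends to $\pm\frac12$. Hence both limits have the form $\pm2^{-|J|-1}\prod_{i\notin J}c(x_i)$, with signs independent of $\bx$.
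\end{proof}

\section{Integrality away from the modulus}\label{section:integrality}

Fix $N$ and put $d=d_{N,n}$. If $G$ is a holomorphic function near $0\in\FC^n$ divided by a product of linear forms, let $G^N$ be its homogeneous part of degree $N-n$. Thus $G^N(\bx)$ is the coefficient of $\lambda^{N-n}$ in $G(\lambda\bx)$. The map $G\mapsto G^N$ is linear and commutes with invertible linear substitutions. By Lem.~\ref{coefficients}, $F^N_{q,\bp}$ is a Laurent polynomial with rational coefficients.

Fix a prime $\ell$, and consider the ring
$$
R=\{\,u/v\;:\;u,v\in\FZ[x_1,\ldots,x_n],\ v\not\equiv0\bmod\ell\,\}.
$$
We need three facts about it.
\begin{itemize}
\item[(a)] A Laurent polynomial with rational coefficients lies in $R$ if and only if its coefficients lie in $\Zl$. This is Gauss's lemma.
\item[(b)] If $\ell\nmid p_j$, then $x_i^{(j)}$ is a unit of $R$ for $i\ne j$. The form $x_j^{(j)}$ then lies in $R$, and it is a unit if $\ell\nmid q$.
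\item[(c)] The right hand side of \eqref{eq-reciprocity} satisfies $dE^N\in R$. Indeed $\frac12=-B_1$, so each nonzero coefficient of $E^N$ is $\pm\prod_{i=1}^nB_{m_i}/m_i!$ with $|\bm|=N$ and $m_j=1$ for $j\in J$. Now use \eqref{definition-d}.
\end{itemize}

\begin{prop}\label{integrality}
If $\ell\nmid q$, then $dF^N_{q,\bp}$ has coefficients in $\Zl$ for every $\bp\in\FZ^n$.
\end{prop}

\begin{proof}
We use induction on $q$, and we are free to change each $p_i$ modulo $q$. If $q\mid p_i$, take $p_i=0$. Otherwise the class of $p_i$ has two representatives in $(-q,q)$. They differ by $q$, so one of them is prime to $\ell$, and we take that one. Now $|p_j|<q$ and $\ell\nmid p_j$ for all $j\in J$. By \eqref{eq-reciprocity},
$$
dF^N_{q,\bp}(\bx)=q\,dE^N(\bx)-\sum_{j\in J}\frac q{p_j}\,dF^N_{|p_j|,\bp^{(j)}}(\bx^{(j)}).
$$
The first term on the right lies in $R$ by (c). If $q=1$, the sum is empty. If $q>1$, the induction hypothesis shows that each summand is a Laurent polynomial over $\Zl$ in the forms $x_i^{(j)}$, and these are units of $R$ by (b). So $dF^N_{q,\bp}\in R$, and (a) applies.
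\end{proof}

\section{Reduction mod $q$}\label{section:reduction}

We first evaluate the contribution of the terms $k=0$ to \eqref{eq-reciprocity}.

\begin{lem}\label{origin}
Suppose that no $p_j$ is zero. Then
$$
H(\bx):=P(\bx)+\sum_{j=1}^n\frac q{p_j}P(\bx^{(j)})
$$
is holomorphic at $0$. For $\br\in\FZ_{>0}^n$, its coefficient of $\bx^{\br-\bone}$ is
\begin{equation}\label{eq-origin}
\sum_{\substack{m_0,\ldots,m_n\ge0\\ m_0+\cdots+m_n=|\br|}}
b_{m_0}q^{m_0}\prod_{i=1}^nb_{m_i}\binom{m_i-1}{r_i-1}p_i^{m_i-r_i}.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho=1/\max(q,|p_1|,\ldots,|p_n|)$ and suppose that all $|x_i|<\rho$. Then the poles $0$ and $-x_j/p_j$ of $\Psi$ lie inside the circle $|t|=\rho$, and all other poles lie outside it. The residues found in the proof of Lem.~\ref{reciprocity} give, for generic $\bx$,
$$
H(\bx)=\frac1\omega\oint_{|t|=\rho}q\,c(qt)\prod_{i=1}^nc(x_i+p_it)\,dt .
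$$
The integral is holomorphic in $\bx$. Differentiating at $\bx=0$, we find that its coefficient of $\bx^{\br-\bone}$ is
$$
\res_{t=0}\;q\,c(qt)\prod_{i=1}^n\frac{c^{(r_i-1)}(p_it)}{(r_i-1)!}.
$$
This equals \eqref{eq-origin}, because by \eqref{definition-c}
\[
q\,c(qt)=\sum_{m\ge0}b_mq^mt^{m-1},\qquad
\frac{c^{(r-1)}(y)}{(r-1)!}=\sum_{m\ge0}b_m\binom{m-1}{r-1}y^{m-r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
By Lem.~\ref{coefficients} and Prop.~\ref{integrality}, $\sigma\in\Zl$ for every prime $\ell\nmid q$. Now let $\ell\mid q$. Then $\ell$ divides no $p_j$. As $f_\br$ has integer coefficients, the number $f=f_\br(p_1,\ldots,p_{n-1})$ lies in $\Zl$. Both assertions of the theorem will therefore follow from
\begin{equation}\label{goal}
\sigma-f\in q\Zl .
\end{equation}

Multiply \eqref{eq-reciprocity} by $q$ and separate the terms $k=0$ in the sum over $j$:
\begin{equation}\label{separated}
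F_{q,\bp}+(H-P)=q\Big(E-\sum_{j=1}^n\frac1{p_j}F^*_{|p_j|,\bp^{(j)}}(\bx^{(j)})\Big).
\end{equation}
The Laurent polynomial $d\,(F^*_{|p_j|,\bp^{(j)}})^N$ has coefficients in $\Zl$, by Prop.~\ref{integrality} for the moduli $|p_j|$ and $1$. It contains no negative power of its $j$-th variable, since $kq/|p_j|\notin\FZ$ for $0<k<|p_j|$. By (b), its value at $\bx^{(j)}$ lies in $R$. Together with (c), this turns \eqref{separated} into
$$
d\,(F_{q,\bp}+H-P)^N\in qR .
$$
By Lems.~\ref{coefficients} and \ref{origin}, the left hand side is a Laurent polynomial with rational coefficients. So (a) gives
$$
\sigma+dA\in q\Zl,
$$
where $A$ is the coefficient of $\bx^{\br-\bone}$ in $H-P$.

It remains to reduce $dA$. A nonzero term of \eqref{eq-origin} with $m_1,\ldots,m_n>0$ must have $m_i\ge r_i$ for all $i\ge1$. This forces $m_i=r_i$ and $m_0=0$. Such terms thus contribute $b_{r_1}\cdots b_{r_n}$, which is the coefficient of $\bx^{\br-\bone}$ in $P$. Hence $A$ is the sum of the terms of \eqref{eq-origin} in which one of $m_1,\ldots,m_n$ is zero. In each of these we can drop a factor $b_0=1$, so $d\,b_{m_0}b_{m_1}\cdots b_{m_n}$ is an integer by \eqref{definition-d}. The terms of $dA$ with $m_0>0$ therefore lie in $q\Zl$, and those with $m_0=0$ add up to $-f$. This proves \eqref{goal}.
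\end{proof}

\begin{remark}
The argument also applies to $1/(e^x-1)$ in place of $c(x)$. Then $b_1=-\frac12$, the value $\wB_1(0)$ is replaced by $B_1(0)$, and the constant factor in $E$ is an integer. The result is the congruence for Todd coefficients in \cite[Thm.~5.1]{CJL}, where odd $m_i$ are allowed.
\end{remark}

\section{Equidistribution}\label{section:equidistribution}

Let $I_n(X)$ be the set of tuples $(q;p_1,\ldots,p_{n-1})$ with $0<p_i<q<X$ and all $p_i$ prime to $q$. As in \cite{CJL}, equidistribution is understood in the sense of Weyl's criterion, and it is deduced from a bound for exponential sums in one variable.

We use Weil's bound in the following form (\cite{Weil}, \cite[(3.5.2)]{Del}). Let $\ell$ be a prime, and let $g\in\FF_\ell[t,t^{-1}]$ be nonconstant with exponents in $[-a,b]$, where $0\le a,b<\ell$. Then
\begin{equation}\label{weil}
\Big|\sum_{t\in\FF_\ell^*}\be\big(g(t)/\ell\big)\Big|\le(a+b)\sqrt\ell .
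\end{equation}
The estimates for prime power moduli in \cite{CJL} can be avoided, because almost every $q$ is divisible exactly once by some large prime.

\begin{cor}[{\cite[Thm.~6.3]{CJL}}]
Let $n\ge2$ and $\br\in\FZ^n_{>0}$, with $N=|\br|$ even. For every integer $k\ne0$,
$$
\lim_{X\to\infty}\frac1{|I_n(X)|}\sum_{I_n(X)}
\be\Big(k\,\frac{d_{N,n}\,q^{N-n}}{\br!}\,s_\br(q;p_1,\ldots,p_{n-1})\Big)=0 .
$$
\end{cor}

\begin{proof}
By Thm.~\ref{main}, the terms with a given $q$ add up to
$$
K(k,q)=\sum_{p_1,\ldots,p_{n-1}\in(\FZ/q\FZ)^*}\be\big(kf_\br(p_1,\ldots,p_{n-1})/q\big).
$$
The exponents of $p_1$ in $f_\br$ lie in $[-r_1,N-r_1]$. The exponent $N-r_1>0$ arises only from $\bm=(N,0,\ldots,0)$. Its coefficient is a Laurent monomial in the other variables times $\pm D$, where $D=d_{N,n}b_N\binom{N-1}{r_1-1}$ is a nonzero integer.

Fix $L>\max(N,|kD|)$. Suppose that $q=\ell q'$ for a prime $\ell>L$ not dividing $q'$, and write $uq'+v\ell=1$. The Chinese remainder theorem gives $K(k,q)=K(ku,\ell)K(kv,q')$. In the first factor we apply \eqref{weil} to the sum over $p_1$, and we bound all other sums trivially. With Euler's function $\varphi$, this gives
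$$
|K(k,q)|\le\frac{N\sqrt\ell}{\ell-1}\,\varphi(q)^{n-1}\le\frac{2N}{\sqrt L}\,\varphi(q)^{n-1}.
$$

Every other $q$ has the form $wy^2z^3$, where $w$ is a product of distinct primes $\le L$. There are $O_L(\sqrt X)$ such $q<X$, and together they contribute $O_L(X^{n-1/2})$. On the other hand, the prime values of $q$ already show that
$$
|I_n(X)|=\sum_{1<q<X}\varphi(q)^{n-1}\gg X^n/\log X .
$$
So the absolute value of the average has upper limit at most $2N/\sqrt L$. Now let $L\to\infty$.
\end{proof}

\section{Examples}\label{section:examples}

\subsection{Classical Dedekind sums}
For $\br=(1,1)$ we have $d_{2,2}=12$. The tuples $\bm=(2,0)$ and $(0,2)$ give $f_\br(p)=p+p^{-1}$, and Thm.~\ref{main} becomes \eqref{classical}.

\subsection{A three dimensional sum}
For $\br=(2,1,1)$ we have $d_{4,3}=720$, and Thm.~\ref{main} reads
$$
360\,q^2s_{2,1,1}(q;p_1,p_2)\equiv
\frac{1-3p_1^4+p_2^4+5p_1^2p_2^2+5p_1^2-5p_2^2}{p_1^2p_2}\pmod q .
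$$
For instance, $s_{2,1,1}(7;1,1)=6/49$, and the congruence is $2160\equiv4\pmod 7$.

\end{document}
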